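\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}

\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\V{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{Rational cells in rationally smooth spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M27, 14L30; Secondary 14F43, 55N91}
\keywords{rational smoothness, Bia{\l}ynicki-Birula decomposition, spherical varieties, GKM theory, group embeddings.}

\begin{document}

\begin{abstract}
We determine the spherical homogeneous spaces for which every Bia{\l}ynicki-Birula cell of every rationally smooth projective embedding is rationally smooth. They are the spaces of rank at most one and those none of whose spherical roots is twice a root. This extends Gonzales's theorem that rationally smooth group embeddings are $\Q$-filtrable. We also construct a rationally smooth spherical GKM variety that is not $\Q$-filtrable.
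\end{abstract}
\maketitle

\section*{Introduction and Statement of the Main Results}

Let a torus $T$ act with finitely many fixed points on a normal complex projective variety $X$. A one-parameter subgroup $\lambda$ of $T$ is {\em generic} if it has the same fixed points as $T$. It then cuts $X$ into the Bia{\l}ynicki-Birula cells
$$X^+_x=\{y\in X\,|\,\lim_{t\to0}\lambda(t)y=x\},\qquad x\in X^T,$$
which are affine spaces when $X$ is smooth (\cite{bb}). Following Gonzales (\cite{g1}), a rationally smooth cell is called a {\em rational cell}, and $X$ is {\em $\Q$-filtrable} if, for some generic $\lambda$, all its cells are rational. On such varieties GKM theory applies to every step of the filtration by cells.

It is natural to ask whether the cells inherit rational smoothness from $X$, as they inherit smoothness. In Section 7 of \cite{g1}, Gonzales proves that rationally smooth projective embeddings of reductive groups are $\Q$-filtrable. He uses a particular decomposition found by Renner through the theory of monoids; see also \cite{re2}. The sequel \cite{g2} develops a version for Chow groups, and treats general spherical varieties under the assumption that they are $\Q$-filtrable.

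We answer the question for spherical varieties. Let $G$ be a connected reductive group with maximal torus $T$.

\medskip
\noindent{\bf Theorem \ref{main.thm}.}
{\it Let $X$ be a rationally smooth projective spherical $G$-variety. Suppose that no spherical root of $X$ is twice a root of $G$, or that $X$ has rank at most one. Then, for every generic $\lambda$, all the cells of $X$ are rational cells. In particular, $X$ is $\Q$-filtrable.}
\medskip

Group embeddings satisfy the hypothesis, and for them the theorem removes the restriction on $\lambda$. As a condition on the open orbit, the hypothesis is also necessary.

\medskip
\noindent{\bf Theorem \ref{converse.thm}.}
{\it Let $G/H$ be a spherical homogeneous space of rank at least two, one of whose spherical roots is twice a root. Then $G/H$ has a rationally smooth projective embedding in which, for some generic $\lambda$, some cell is not rationally smooth.}
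\medskip

Changing $\lambda$ does not always help.

\medskip
\noindent{\bf Theorem \ref{example.thm}.}
{\it There is a rationally smooth projective spherical $SL_3$-variety of dimension five which is a GKM variety and is not $\Q$-filtrable.}
\medskip

The obstruction is local, since rationally smooth projective varieties are always equivariantly formal (\cite{gkm}, \cite{we}). The simplest offending cell is a Whitney umbrella. The first two theorems concern the property ``for every $\lambda$''. Outside the range of Theorem \ref{main.thm}, we do not classify the varieties for which some $\lambda$ works.

Sections 1 and 2 contain preliminaries. In Section 3 we compare a rationally smooth spherical cone with a product of explicit models. The prototype is Renner's description of rationally smooth monoids by finite maps and matrix algebras (\cite{re1}). Section 4 proves Theorem \ref{main.thm} by an induction over fixed loci of subtori, in the spirit of Brion's criterion for rational smoothness (\cite{br1}). Counterexamples and applications occupy Sections 5 and 6.

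\section{Rational Smoothness and Vanishing Cycles}

Varieties are complex, and cohomology has rational coefficients. A rationally smooth variety is unibranch, so it is homeomorphic to its normalization, and it is irreducible if it is connected. The fixed locus of a torus in it is rationally smooth (\cite{br1}, Theorem 1.1). If a finite group $\Gamma$ acts on $Y$, the local cohomology of $Y/\Gamma$ at the image of $p$ is $H^*(Y,Y-\{p\})^{\Gamma_p}$. In particular, finite quotients preserve rational smoothness.

The following properties of vanishing cycles are standard; see \cite{di} for the formalism.

\begin{lem}\label{van.lem}
Let $f$ be a nonconstant function on an irreducible rationally smooth affine variety $Y$. Let $\phi=\phi_{f,1}\Q_Y$ be the complex of unipotent vanishing cycles, which is perverse up to a shift, and let $p\in f^{-1}(0)$.
\begin{enumerate}[(a)]
\item $f^{-1}(0)$ is rationally smooth near $p$ if and only if $\phi=0$ near $p$.
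\item If $\C^*$ acts on $Y$ and fixes $f$ and $p$, then the Euler characteristic of the stalk $\phi_p$ is unchanged when $Y$ is replaced by $Y^{\C^*}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $i$ be the inclusion of $f^{-1}(0)$, and $\psi$ the unipotent nearby cycles. There are triangles $i^*\Q\to\psi\to\phi$ and $\phi\to\psi\to i^!\Q[2]$. If $\phi=0$, then $i^*\Q\simeq i^!\Q[2]$, which is rational smoothness. Conversely, if $f^{-1}(0)$ is rationally smooth, then $i^*\Q\to i^!\Q[2]$ is a map of local systems of rank one. It is invertible at general points, where $f$ is topologically $z\mapsto z^m$, and hence everywhere. So $\phi\to\psi\to\phi$ is invertible. This map is nilpotent, whence $\phi=0$.

(b) Take the Milnor tube in an $S^1$-stable ball around $p$, and let $F$ be its pullback to the universal cover of the punctured disc. The monodromy and $S^1$ act on $F$ and commute. By the localization theorem, $H^*_{S^1}(F,F^{S^1})$ is finite dimensional. The Gysin sequence then shows that each generalized eigenspace of the monodromy on $H^*(F,F^{S^1})$ has Euler characteristic zero.
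\end{proof}

\begin{lem}\label{quad.lem}
Let $q$ be a nondegenerate quadratic form on $\C^{2r+1}$, let $r,a\geq1$, and put
$$F_a=\{(x,z)\,|\,q(x)=z^{2a}\},\qquad \iota(x,z)=(-x,z).$$
Then $F_a/\iota$ is rationally smooth.
\end{lem}

\begin{proof}
The weighted cone $F_a$ is smooth off the origin, and its local cohomology at the origin is $H^*_c(F_a)$. The fibres of $z$ are reduced and irreducible. The special one is the cone over an odd-dimensional quadric, so its $H^*_c$ is $\Q$ in degree $4r$. The others retract onto $S^{2r}$. They have one further class, in degree $2r$, on which $\iota$ acts by $-1$. Hence the trace map identifies $(Rz_!\Q)^\iota$ with $\Q[-4r]$, and $H_c^*(F_a)^\iota$ is $\Q$ in degree $4r+2$.
\end{proof}

\section{Spherical Varieties}

\subsection{Spherical roots}
Our references are \cite{kn1} and \cite{ti}. Fix a Borel subgroup $B\supset T$. Write $\Xi$ for the character group of $T$, $\Phi$ for the roots and $W$ for the Weyl group. A normal $G$-variety $X$ is {\em spherical} if it has a dense $B$-orbit; it then has finitely many $B$-orbits. For a $B$-orbit $By$, let $\Lambda(By)\subset\Xi$ consist of the characters trivial on $B_y$. The lattice $\Lambda=\Lambda(X)$ is that of the open $B$-orbit, and its rank is the {\em rank} of $X$. Let $\Sigma\subset\Lambda$ be the set of spherical roots, normalized to be primitive in $\Lambda$, so that the valuation cone is
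$$\V=\{v\in\Hom(\Lambda,\Q)\,|\,\langle v,\sigma\rangle\leq0\ \text{ for all }\sigma\in\Sigma\}.$$
Let $S^p$ be the set of simple roots that move no color. We use the following facts.

\begin{enumerate}
\item[(S1)] $\Sigma$ is a basis of a root system whose reflections $s_\sigma$ are restrictions to $\Lambda_\Q$ of elements of $W$. The set $S^p$ is orthogonal to $\Lambda$.
\item[(S2)] $\Aut_G(X)$ embeds in $\Hom(\Lambda,\C^*)$ through its action on $B$-eigenfunctions. Its identity component is a torus with rational character space $\Lambda_\Q/\Q\Sigma$.
\item[(S3)] For a non-open $G$-orbit $O$, the lattice $\Lambda(O)$ is saturated in $\Lambda$ and has smaller rank.
\item[(S4)] For general $y\in X$, the group $B_y^0$ is a Borel subgroup of a reductive group.
\end{enumerate}

We also use the list of possible spherical roots (\cite{ti}, Section 30; \cite{ga}), in Bourbaki's numbering.

\begin{center}
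\begin{tabular}{lll}
support & $\sigma$ & necessarily in $S^p$\\ \hline
$A_1$ & $\alpha_1$ or $2\alpha_1$ & \\
$A_n$, $B_n$ ($n\geq2$), $G_2$ & $\alpha_1+\dots+\alpha_n$ & $\alpha_2,\dots,\alpha_{n-1}$\\
$C_n$ ($n\geq3$) & $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ & $\alpha_3,\dots,\alpha_n$\\
$B_n$ ($n\geq2$) & $2(\alpha_1+\dots+\alpha_n)$ & $\alpha_2,\dots,\alpha_n$\\
$G_2$ & $4\alpha_1+2\alpha_2$ & $\alpha_2$
\end{tabular}
\end{center}

\noindent Each remaining spherical root is a primitive vector of $\Z\Phi$, or half of one. Either its support is a pair of orthogonal roots whose coroots agree on $\Lambda$, or its support is connected, has at least two roots, and lies in $S^p$ except for one root.

\begin{lem}\label{lattice.lem}
If no spherical root is twice a root, then $\Phi\cap\Q\Sigma\subset\Lambda$.
\end{lem}

\begin{proof}
By the list, $\Z\Phi\cap\Q\sigma\subset\Lambda$ for all $\sigma\in\Sigma$. Call a root {\em bad} if it lies in $\Q\Sigma$ but not in $\Lambda$. The $s_\sigma$ therefore permute the bad roots. A positive bad root $\beta$ does not lie in $-\Q_{\geq0}\Sigma$, so $(\beta,\sigma)>0$ for some $\sigma\in\Sigma$.

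Suppose that bad roots exist, and take a positive one $\beta$ of minimal height, with $\sigma$ as above. Then $s_\sigma\beta$ is negative, so $\beta$ is supported in the support of $\sigma$. Moreover $\beta$ lies in $\Lambda_\Q$ and is not proportional to $\sigma$. The list leaves two cases. In the first, $\sigma=\alpha_1+\alpha_2$ with adjacent $\alpha_1,\alpha_2$, and both of these are bad. In the second, $\sigma=e_1+e_2$ has type $C_n$ and $\beta\in\{2e_1,2e_2\}$, so that $\alpha_1=\pm(\beta-\sigma)$ is bad. Thus the set $J$ of bad simple roots is not empty.

An element $\alpha\in J$ is neither in $S^p$ nor adjacent to it. By the list, a spherical root with $\alpha$ in its support is either $\alpha+\alpha'$ with $\alpha'\in J$ adjacent to $\alpha$, or has type $C_n$ with $\alpha=\alpha_1$. In the latter case it is orthogonal to $\alpha$. Since some spherical root pairs positively with $\alpha$, every element of $J$ has a neighbour in $J$.

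The Dynkin diagram is a forest. So there is a linear form $\xi$ on $\Q\Phi$ that takes the values $\pm1$ on $J$, with opposite signs at neighbours, and vanishes on the other simple roots. It kills every spherical root except those of type $C_n$ with $\alpha_1\in J$. For such a root $\sigma$, the neighbour of $\alpha_1$ in $J$ is not $\alpha_2$. Hence the ambient component of the diagram has type $C$, and not $F_4$. Any spherical root involving its long simple root $\alpha_n\in S^p$ has type $C_m$, where $m$ is determined by $S^p$; so it equals $\sigma$. We may therefore redefine $\xi(\alpha_n)=-\xi(\alpha_1)$. Now $\xi$ vanishes on $\Sigma$ but not on $J\subset\Q\Sigma$, a contradiction.
\end{proof}

\subsection{Orbits of type N}
Let $P\supset B$ be the parabolic subgroup of semisimple rank one attached to a simple root $\alpha$. The $B$-orbits in $Py$ correspond to the orbits on $\P^1$ of the image of $P_y$ in $PGL_2$. Let $Y$ be the open one. If there is another one $Y'$, there are three cases (\cite{kn2}).
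\begin{enumerate}
\item[(U)] The image contains a maximal unipotent subgroup, and $\Lambda(Y')=s_\alpha\Lambda(Y)$.
\item[(T)] The image is a torus. There are two orbits $Y'$, and $\Lambda(Y')$ is saturated in $\Lambda(Y)$.
\item[(N)] The image is the normalizer of a torus. There is one orbit $Y'$, and $2\alpha\in\Lambda(Y)$, $\alpha\notin\Lambda(Y)$.
\end{enumerate}
Every $B$-orbit that is not open in its $G$-orbit occurs as some $Y'$. When $Y$ is open in $X$, case (N) means that $2\alpha\in\Sigma$. We call $X$ {\bf N-free} if case (N) never occurs. This property, and $\Sigma$, are unchanged if we replace $G$ by $G\times\Aut_G(X)^0$, because the second factor preserves each $B$-orbit.

For simply laced groups, part (b) below is close to results of Brion (\cite{br2}).

\begin{prop}\label{nfree.prop}
Let $X$ be spherical.
\begin{enumerate}[(a)]
\item If $X$ is N-free and $y\in X$, then $\Lambda(By)$ is a saturated sublattice of $w\Lambda(Gy)$ for some $w\in W$.
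\item If no spherical root is twice a root, then $X$ is N-free.
\item If $X$ is N-free and $\mu$ is a one-parameter subgroup of $T$, then the normalized components of $X^\mu$ are spherical under the centralizer $C_G(\mu)$, and (N) does not occur in $X^\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from (U) and (T) by descending induction on $\dim By$.

For (b), enlarge $G$ as above. Then $\Lambda_\Q\cap\Q\Phi=\Q\Sigma$ by (S2). By Lemma \ref{lattice.lem}, $\Lambda$ contains every root in its rational span. This property passes to $W$-translates and to saturated sublattices, and it excludes (N). By (S3) and the same induction, it holds for every $\Lambda(By)$.

For (c), note that for any subtorus $S\subset T$, a comparison of tangent spaces shows that the components of $(By)^S$ are orbits of $C_B(S)$. This gives sphericity. Let $P'\subset C_G(\mu)$ be parabolic of semisimple rank one, and let $P$ be its product with the unipotent radical of the parabolic subgroup of $\mu$. For $y\in X^\mu$, the group $P'_y$ is the centralizer of $\mu$ in $P_y$. So their images in $PGL_2$ have the same identity component, and type (N) for $P'$ would imply type (N) for $P$.
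\end{proof}

For a subspace $A\subset\Xi_\Q$, write $Y^A$ for the fixed locus of the subtorus annihilated by $A$. The remark in the proof of (c) shows that, if $B$ has finitely many orbits in $Y$, then
\begin{equation}\label{bound.eq}
\dim Y^A\leq\dim A+|\Phi^+\cap A|.
\end{equation}

\section{Rationally Smooth Spherical Cones}

\subsection{Invariant curves and divisors}
A {\bf spherical cone} is an affine spherical variety $Z$ with a $G$-fixed point $0$. The name is justified by the following known fact.

\begin{lem}\label{contract.lem}
Some one-parameter subgroup $\epsilon$ of $\Aut_G(Z)$ contracts $Z$ to $0$.
\end{lem}

\begin{proof}
An invariant valuation $v\in\V$ centred at $0$ is positive on the nonzero highest weights of $\C[Z]$. A dominant weight in $\Q\Sigma$ pairs nonnegatively with $\Sigma$. So it lies in $\Q_{\geq0}\Sigma$, where $v\leq0$. Hence the pointed cone of highest weights meets $\Q\Sigma$ only in $0$. Some linear form is then positive on this cone and zero on $\Sigma$, and we apply (S2).
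\end{proof}

When dealing with a cone, we arrange that $G$ acts with finite kernel and that its connected centre maps onto $\Aut_G(Z)^0$. We pass freely to finite covers of $G$, so that $G$ is the product of a torus and simply connected simple groups. Put
$$c(y)=\dim T-\operatorname{rank}\Lambda(By),$$
the dimension of a maximal torus of $B_y$, and let $c(Z)$ be its general value. An {\bf attracting set} of $Z$ is a set $Z^+=\{z\,|\,\lim_{t\to0}\lambda(t)z=0\}$, where $\lambda$ is any one-parameter subgroup of $T$. It is stable under the parabolic subgroup of $\lambda$.

For the rest of this section, $Z$ is a rationally smooth spherical cone of dimension $n$. For each $T$-stable irreducible curve $\ell\subset Z$, choose a nonconstant $T$-eigenfunction $f_\ell$ that is not zero on $\ell$, and let $\chi_\ell$ be its weight. The map $\pi$ below is that of Arabia and Brion (\cite{ar}, \cite{br1}).

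\begin{lem}\label{curves.lem}
\begin{enumerate}[(a)]
\item There are $n$ curves $\ell$, and the $\chi_\ell$ are pairwise non-proportional.
\item The map $\pi=(f_\ell):Z\to\C^n$ is finite and surjective. Each $Z^A$, and each attracting set, is the preimage of the corresponding coordinate subspace. In particular, $\dim Z^A=|\{\ell\,|\,\chi_\ell\in A\}|$.
\item Every $B$-stable prime divisor has a multiple which is the divisor of a $B$-eigenfunction.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $\P(Z)=(Z-\{0\})/\epsilon$ has finitely many $G$-orbits, hence finitely many $T$-fixed points. So there are finitely many curves, and their number is $n$ by \cite{br1}, Section 1.4, Corollary 2. If $A$ is a line, then $Z^A$ is irreducible, and is either the vertex or a union of curves $\ell$. This proves (a).

The cone $\pi^{-1}(0)$ contains no $T$-stable curve, so it is the vertex. Thus $\pi$ is finite, and (b) follows.

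For (c), the open $B$-orbit has first cohomology $\Lambda_\Q$. The Borel--Moore sequence $\Lambda_\Q\to\bigoplus_D\Q D\to H^{BM}_{2n-2}(Z)=0$ is exact, where $D$ runs over the $B$-stable prime divisors.
\end{proof}

\subsection{Models}
A {\bf model} is one of the following cones in a simple $G$-module. In cases (2)--(6), $G$ acts through the indicated simple factor and the scalars.
\begin{enumerate}
\item A whole minuscule module, possibly of dimension one.
\item The quadric cone in the standard module of $B_r$ ($r\geq2$) or $G_2$.
\item The closure of the minimal nilpotent orbit of $G_2$.
\item The nilpotent cone of $\mathfrak{sl}_3$.
\item The cone of nilpotent self-adjoint endomorphisms of the symplectic space $\C^6$. It is the closure of the $12$-dimensional $Sp_6$-orbit of Jordan type $(3,3)$.
\item The whole standard module of $B_r$ ($r\geq2$) or $G_2$.
\end{enumerate}
In cases (1)--(5), the dimension of the model equals the number of extremal weights of the module.

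Let $G/H$ be the open orbit of $Z$, and let $Z'$ be the normalization of $Z$ in $\C(G/H^0)$. Thus $Z=Z'/\Gamma$, where $\Gamma=H/H^0$.

\begin{prop}\label{model.prop}
Suppose that $Z$ is N-free and $c(Z)\leq1$. Then there is a product of models $M=M_1\times\dots\times M_s$ and a finite $G$-map $Z'\to M$, whose image $Y$ is such that $(\C^*)^s\cdot Y$ is dense in $M$. If $c(Z)=0$, then $Y=M$, and the models (5) and (6) do not occur.
\end{prop}

\begin{proof}
{\em Step 1: the map.} Number the closed $G$-orbits of $\P(Z)$ by $k=1,\dots,s$. For each $k$, some nonconstant $B$-eigenfunction is not zero on the cone over the $k$-th orbit. Let $D_k$ be a component of its divisor. By Lemma \ref{curves.lem}(c), a multiple of $D_k$ has an equation. As $\C[G]$ is factorial, after a finite cover of the centre this equation is a power of a $B$-eigenfunction $g_k\in\C[Z']$ whose divisor on $G$ is reduced.

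Let $\omega^k$ be the weight of $g_k$. For a simple root $\alpha$, the integer $\langle\omega^k,\alpha^\vee\rangle$ is the number of points of $\P^1$ that correspond to $D_k$ as in Section 2.2 (see \cite{ti}, Lemma 30.24). Since $Z$ is N-free, it is $0$ or $1$.

Let $V_k$ be the dual of the simple module generated by $g_k$, and put $V=\bigoplus V_k$. The zero fibre of $Z'\to V$ lies over no closed orbit of $\P(Z)$. So it is the vertex, and the map is finite. Let $Y$ be its image, and let $M_k$ be the closure of the projection of $Y$ to $V_k$.

The extremal weight vectors $wg_k$ correspond bijectively to the $T$-fixed points in the closed orbits of $\P(Z)$. Suitable powers of them can be taken among the $f_\ell$. Lemma \ref{curves.lem}(b) gives:

\smallskip
\noindent$(*)$ {\em For every $A$, the projection of $Y\cap V^A$ to the sum of those extremal weight spaces of the $V_k$ that lie in $V^A$ is surjective.}
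\smallskip

In particular, $M_k=V_k$ if $V_k$ is minuscule.

\smallskip
{\em Step 2: the possible weights.} Let $K$ be a simple factor, of rank $r$, to which $\omega^k$ restricts as a nonzero, non-minuscule weight $\omega$. Put $m=|W_K\omega|$. Applied to $Z$ and to the span of $\omega^k$ and $\Phi_K$, inequality \eqref{bound.eq} gives
$$m\leq r+1+|\Phi_K^+|.$$
Recall that $\omega$ is a sum of distinct fundamental weights. In type $A_r$ we have $m\geq r(r+1)$, which forces $r=2$. In types $B_r$ and $C_r$ the bound is $r^2+r+1$; here $|W\omega_i|=2^i\binom ri$, and sums of two or more fundamental weights exceed the bound. In type $D_r$ we have $m\geq2r(r-1)>r^2+1$. In type $E$ we have $m\geq|\Phi_K|$, again too large. For $F_4$ and $G_2$ the bounds are $29$ and $9$. There remain
\begin{enumerate}[(i)]
\item $(C_3,\omega_3)$ and $(C_4,\omega_4)$;
\item $(A_2,\omega_1+\omega_2)$, $(G_2,\omega_1)$, $(G_2,\omega_2)$, $(B_3,\omega_2)$, $(C_3,\omega_2)$, $(F_4,\omega_1)$, $(F_4,\omega_4)$;
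\item $(B_r,\omega_1)$ with $r\geq2$.
\end{enumerate}

In case (i), let $A$ be spanned by $\omega^k$ and the roots of $C_3$. Then $V_k^A$ is the $14$-dimensional module $\Lambda_0^3\C^6$. The plane through two opposite extremal weights contains no other weight of it. By $(*)$, $M_k$ contains the sum of the two weight vectors. This vector has a dense orbit under $Sp_6\times\C^*$. So $\dim M_k^A=14$, while \eqref{bound.eq} allows at most $13$. Case (i) is impossible.

\smallskip
{\em Step 3: case (ii).} Suppose that $W_K$ had a second nontrivial orbit on the curves $\ell$, of size $m'$. The weights of the two orbits would span a space of dimension at most $r+2$, containing at most one positive root outside $\Phi_K$. Hence $m+m'\leq r+3+|\Phi_K^+|$. This fails: $6+3>8$ for $A_2$, $6+6>11$ for $G_2$, $12+6>15$ for $B_3$ and $C_3$, and $24+24>31$ for $F_4$. Therefore $K$ acts trivially on the other $V_l$, and the other simple factors act trivially on $V_k$.

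It also follows that $\dim Z^{T\cap K}=n-m$. Points of $Z^{T\cap K}$ have closed $K$-orbits, so the map of cones $Z^{T\cap K}\to Z/\!/K$ is finite. Thus all $K$-orbits in $Z$, and in $M_k$, have dimension at most $m$.

For $F_4$, this gives $\dim B_y\geq28-24$ for every $y$. But (S4) and $c(Z)\leq1$ give $\dim B_y\leq2$ for general $y$, so $F_4$ is excluded. For $(G_2,\omega_2)$, it gives model (3). For $(G_2,\omega_1)$, the only nonzero stable cones are (2) and (6).

In the other three cases, let $A$ be spanned by the central weight of $V_k$ and by $\alpha_1,\alpha_2$. Then $V_k^A$ is $\mathfrak{gl}_3$ for $B_3$, and $\mathfrak{sl}_3$ otherwise. By $(*)$, $M_k^A$ surjects onto the six off-diagonal entries. So it contains a regular matrix and, being a closed invariant cone, a regular nilpotent one. For $B_3$, this element has Jordan type $(3,3,1)$ and an orbit of dimension $14>m$, which is impossible. Finally, $\dim M_k^A\leq6$ by \eqref{bound.eq}. For $A_2$ we obtain (4). For $C_3$, the subspace $V^A_k$ has codimension $6$, so $\dim M_k\leq12$, and we obtain (5).

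\smallskip
{\em Step 4: case (iii).} Let $v_\pm\in\C^{2r+1}$ have weights $\pm e_1$, and let $\C^3$ be their span with the zero weight vector. Suppose that another simple factor acts on $V_k$. Then $V_k^A=\C^{2r+1}\otimes\C^2$ for a suitable $A$. By $(*)$, $M_k$ contains $v_+\otimes u_1+v_-\otimes u_2$, where $u_1,u_2$ is a weight basis of $\C^2$. This vector has a dense orbit under $SO_{2r+1}\times GL_2$. So $M_k\supset\C^3\otimes\C^2$, and \eqref{bound.eq} gives $6\leq3+2$, which is absurd. Hence $V_k=\C^{2r+1}$, and $M_k$ is model (2) or (6).

We claim that, in case (6), $K$ acts trivially on every other $V_l$. Suppose not. Let $E\subset V_k\times V_l$ be the closure of the $(\C^*)^2$-translates of the projection of $Y$. We apply \eqref{bound.eq} to $E$ and the group $G\times(\C^*)^2$. For the subspace $A$ spanned by $e_1$, the central weight of $V_k$, and any one weight of $V_l$, it gives $\dim E^A\leq4$.

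Assume first that $V_l=\C^{2r+1}$. The central weights $c_k,c_l\in\Xi$ are not proportional, for otherwise the weights $c_k\pm e_1$, $c_l\pm e_1$ of four curves would lie in a plane, against \eqref{bound.eq}. By $(*)$ we get $(v_+,v_-)\in E$. So a general pair $(x,y)\in E$ spans a nondegenerate plane, and $x$ is not isotropic. Move this pair into $\C^3\times\C^3$. Its orbit under $SO_3\times(\C^*)^2$ has dimension $5$, a contradiction.

Otherwise $K$ acts on $V_l$ by the spin representation, and $V_l$ is minuscule by what has been proved. Let $C\subset V_l$ be the cone of highest weight vectors. Then $E$ does not contain $V_k\times C$, which has a fixed locus of the above kind containing $\C^3\times\C^2$. By $(*)$, $E$ has codimension at most one. So $E$ is defined by a bihomogeneous $K$-invariant that is not zero on $V_k\times C$. Its degree $b$ on $V_l$ is positive, because $M_k=V_k$. The $K$-module of highest weight $b\omega_r$ thus occurs in $\C[V_k]$. But all highest weights of $\C[V_k]$ are multiples of $\omega_1$. The claim follows.

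\smallskip
{\em Step 5: conclusion.} On a factor of type (6), the group $K\times\C^*$ has a dense orbit, and it acts trivially on the other factors. By $(*)$ and a dimension count, $Y$ dominates the product of the factors of types (1)--(5). Hence $(\C^*)^s\cdot Y$ is dense in $M$.

Let $c(Z)=0$, so that general stabilizers in $B$ are finite by (S4). Type (6) is excluded, since there $B\cap K$ has dimension larger than any $K$-orbit. Thus $Y=M$. The open orbits of $Z$ and $M$ have a common finite cover, hence the same $\Lambda_\Q$ and $\Q\Sigma$. By (S2), the centre of $G$ induces all the scalings $(\C^*)^s$. A factor of type (5) would then give a $13$-dimensional subgroup of $B$ acting only on that $12$-dimensional factor, which is impossible.
\end{proof}

\begin{lem}\label{models.lem}
The attracting sets of the models other than (5) are rationally smooth. Those of (5) are rationally smooth at the points of the open orbit.
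\end{lem}

\begin{proof}
An attracting set is the intersection of the model with a subspace $V^+$. This subspace is spanned by the weights $\gamma$ of the semisimple part with $\langle\lambda,\gamma\rangle+c>0$, for some constant $c$. We may take $\lambda$ dominant.

Cases (1) and (6) are clear. In case (2), the quadratic form is zero or has odd rank on $V^+$, so its zero set is rationally smooth. In case (3), the Bruhat order on $G_2/P$ is a chain, and we obtain the cone over a Schubert variety. This variety has one cell in each dimension, and it is rationally smooth because the Kazhdan--Lusztig polynomials of a dihedral group equal $1$. So the cone is rationally smooth. Model (4) is the quotient of (3) by the centre of $SL_3\subset G_2$ (\cite{bk}), which settles (4).

Consider (5), where the nonzero weights are $\pm e_i\pm e_j$. If $c\leq0$, then $V^+$ consists of nilpotent elements. If $c>0$ and $V^+$ omits $-e_2-e_3$, then $V^+\subset\mathfrak{sl}_3\oplus\Lambda^2\C^3$, and the attracting set is the product of $\C^3$ and an attracting set of (4). In the remaining cases,
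$$V^+=\{x\,|\,xF_1\subset F_j\}$$
for some $1\leq j\leq5$, where $F_\bullet$ is the $B$-stable isotropic flag. Fix $x$ in the open orbit. The set $\{g\in Sp_6\,|\,g^{-1}xg\in V^+\}$ is smooth and surjective both over the locus to be studied and over the variety $\mathcal H$ of isotropic flags with $xF_1\subset F_j$. So it suffices to show that $\mathcal H$ is rationally smooth.

The operator $x$ defines a section $\tau$ of the bundle $\Hom(F_1,F_1^\perp/F_1)$ on $\P^5$, which vanishes exactly on $\P(\ker x)$. Trivialize this bundle locally, respecting the symplectic form. Then $\mathcal H$ becomes the fibre product of $\tau$ with $\kappa:\mathcal F\to\C^4$, where $\mathcal F$ is the tautological bundle of rank $j-1$ on the flag variety of $Sp_4$. By equivariance, $\kappa$ is smooth over $\C^4-\{0\}$. So $\mathcal H$ is smooth where $\tau\neq0$.

Write vectors of $\C^6$ as $(u_1,u_2,u_3)$ with $u_i\in\C^2$, with the form $\sum_i\det(u_i,u'_{4-i})$, and take $x(u_1,u_2,u_3)=(u_2,u_3,0)$. Using the $SL_2$ that centralizes $x$, we may work near $F_1=\C\,((1,0),0,0)$ and assume that $F_1$ is spanned by $v=((1,0),(s,t),(s',t'))$; this discards a smooth factor. Then
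$$xv-sv=\big((0,t),\,(s'-s^2,\,t'-st),\,(-ss',\,-st')\big).$$
The four middle coordinates trivialize $F_1^\perp/F_1$, with form $dy_4\wedge dy_1+dy_2\wedge dy_3$. They give $\tau=(y_1,y_2,y_3,-s^3-sy_2)$, where $y_1,y_2,y_3,s$ are local coordinates. The symplectic substitution $y_3\mapsto y_3-sy_1$, $y_4\mapsto y_4+sy_2$, followed by a change of coordinates, brings $\tau$ to $(y_1,y_2,y_3,-s^3)$.

Hence $\mathcal H$ is locally the hypersurface $s^3+\kappa_4=0$ in $\C\times\mathcal F$. The function $\kappa_4$ is a section of $\mathcal F^*$. It is transverse to zero by Bertini's theorem, because all nonzero linear forms on $\C^4$ are conjugate. So the singularities of $\mathcal H$ have the form $s^3+\sum a_ib_i=0$. Their monodromy eigenvalues are the primitive cube roots of unity, and Lemma \ref{van.lem}(a) applies.
\end{proof}

\section{Rational Cells in Spherical Varieties}

\begin{thm}\label{cone.thm}
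Every attracting set of a rationally smooth N-free spherical cone $Z$ is rationally smooth.
\end{thm}

\begin{proof}
We use induction on $n=\dim Z$. Suppose that the attracting set of $\lambda$ is not rationally smooth.

\smallskip
{\em Step 1: a point with a small stabilizer.} A curve $\ell$ is contracted by $\lambda$ exactly when $\langle\lambda,\chi_\ell\rangle/\langle\epsilon,\chi_\ell\rangle>0$. By Lemma \ref{curves.lem}, we can perturb $\lambda$ so that these ratios are distinct, without changing the attracting set. Number the curves by decreasing ratio, and put
$$Z_i=\{f_{i+1}=\dots=f_n=0\}.$$
These are the attracting sets of the rational one-parameter subgroups $\lambda+t\epsilon$. Choose $B$ in the parabolic subgroup of $\lambda$, so that all the $Z_i$ are $B$-stable.

There is an $i$ such that $Z_i$ is rationally smooth and $Z^+:=Z_{i-1}$ is not. The function $f=f_i|_{Z_i}$ has a $B$-stable zero set, and the normalization of $Z_i$ has only constant units. So $f$ is a $B$-eigenfunction. By Lemma \ref{van.lem}(a), $\phi=\phi_{f,1}\Q_{Z_i}$ is not zero. Let $p$ lie in the open $B$-orbit of a component of its support. By perversity, $\phi_p$ is concentrated in one degree, so its Euler characteristic is not zero. After moving $p$ in its $B$-orbit, we may assume that $T$ contains a maximal torus of $B_p$.

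If $c(p)\geq2$, some nontrivial one-parameter subgroup $\mu$ of $T$ fixes both $p$ and $f$. By Proposition \ref{nfree.prop}(c), $Z^\mu$ is equivariantly homeomorphic to a rationally smooth N-free spherical cone of smaller dimension. By induction, $Z_i^\mu$ and $Z_{i-1}^\mu$ are rationally smooth. Moreover $f$ is not constant on $Z_i^\mu$, which contains the $i$-th curve. The two parts of Lemma \ref{van.lem} show that $\phi_p$ has Euler characteristic zero, a contradiction.

Thus $c(p)\leq1$. By Proposition \ref{nfree.prop}(a) and (S3), we have $c(Z)\leq c(p)$, with strict inequality unless $p\in G/H$. In particular, Proposition \ref{model.prop} applies. Let $M^+$ be the attracting set of $M$ for the one-parameter subgroup that defines $Z^+$. By finiteness, $M^+$ and $Z^+$ have the same preimage in $Z'$.

\smallskip
{\em Step 2: the case $c(Z)=1$.} Here $p\in G/H$. The homogeneous space $(\C^*)^s\times G/H^0$ maps smoothly onto $G/H$, and also onto the open orbit of $(\C^*)^s\times G$ in $M$. The preimages of $Z^+$ and $M^+$ in it coincide. By Lemma \ref{models.lem}, $Z^+$ is rationally smooth near $p$, a contradiction.

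\smallskip
{\em Step 3: the case $c(Z)=0$.} The group $\Gamma$ acts on each $V_k$ by scalars. Put $\bar Z=M/\Gamma$. This is a spherical cone, and its attracting set $\bar Z^+$ is rationally smooth by Lemma \ref{models.lem}. The map $Z\to\bar Z$ is finite and surjective. Since $N_G(H^0)/H^0$ is abelian by (S2), it is the quotient by a finite group $\Delta\subset\Aut_G(Z)$.

We claim that $\Phi\subset\Lambda(\bar Z)$. Here $\Lambda_\Q=\Xi_\Q$, so $S^p=\emptyset$ and, by (S2), $\Q\Sigma=\Q\Phi$. By Lemma \ref{lattice.lem} and the list, it suffices to show that $\bar Z$ has no spherical root $2\alpha$ with $\alpha$ simple. For such a root, the open $B$-orbit would have type (N) in $\bar Z$, and hence type (T) in $Z$. The two colors of $Z$ moved by $\alpha$ would have the same image, so some element of $\Delta$ would carry one to the other. But $\Delta$ preserves every color, by Lemma \ref{curves.lem}(c) and (S2). This proves the claim.

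Now let $y\in Z^+$ and $\delta\in\Delta_y$. Then $\delta$ fixes the orbit $O=Gy$ pointwise. As a character of $\Lambda(Z)$, it is therefore trivial on $\Lambda(O)$, and also on $\Lambda(\bar Z)$. Let $T_O$ be the subtorus annihilated by $\Lambda(O)_\Q$. By (S3), $\Lambda(Z)/\Lambda(O)$ embeds in the character group of $T_O$. So some $t\in T_O$ acts on all $B$-eigenfunctions as $\delta$ does. By the claim, $t$ is central in $G$, and so it acts on $Z$ as $\delta$.

By Proposition \ref{nfree.prop}(a), $B_y^0$ contains a conjugate of $T_O$. Hence it contains the central element $t$. Thus $\delta$ belongs to a connected group that preserves $Z^+$ and fixes $y$, and it acts trivially on $H^*(Z^+,Z^+-\{y\})$. Consequently $Z^+$ has the same local cohomology as $\bar Z^+=Z^+/\Delta$. So it is rationally smooth, which is the final contradiction.
\end{proof}

A $T$-fixed point of a spherical variety need not lie in a closed $G$-orbit. The next lemma produces a cone at any such point.

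\begin{lem}\label{slice.lem}
Let $X$ be a projective spherical variety and $x\in X^T$. There are a connected reductive subgroup $L\supset T$, a spherical $L$-cone $Z\subset X$ with vertex $x$, a $T$-module $\mathfrak m$, and a $T$-map $\mathfrak m\times Z\to X$ that sends $(0,x)$ to $x$ and is \'etale there. The rank of $Z$ is at most that of $X$. If $X$ is rationally smooth, or N-free, then so is $Z$.
\end{lem}

\begin{proof}
Write $G_x^0=L\ltimes R$, with $L\supset T$ reductive and $R$ unipotent. Let $\eta$ be the sum of the roots of $R$. For a root $\beta$ of $G_x$, the roots of $R$ meet each $\beta$-string in an upper segment. Hence $(\eta,\beta)=0$ for the roots of $L$, and $(\eta,\beta)>0$ for those of $R$. The parabolic subgroup $Q$ whose roots are given by $(\eta,\beta)\leq0$ therefore satisfies $Q_x^0=L$.

Embed $X$ equivariantly in a projective space. In an $L$-stable affine chart centred at $x$, intersect $X$ with an $L$-stable linear complement of $T_x(Qx)$. After shrinking, we obtain a connected affine $L$-variety $Z\ni x$ such that $Q\times_LZ\to X$ is \'etale. So $Z$ is normal, and it is rationally smooth if $X$ is. The product of the root subgroups of $Q$ that are not in $L$ provides $\mathfrak m$.

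Take $B\subset Q$. It has finitely many orbits in $Q\times_LZ$, so $B\cap L$ has finitely many orbits in $Z$. For $y\in Z$ and any closed subgroup $P\subset Q$, the group $(P\cap L)_y$ has finite index in $P_y$. With $P=B$ this bounds the rank of $Z$, since no $B$-orbit has larger rank than $X$ (\cite{kn2}, Theorem 2.2). Finally, every parabolic subgroup of $L$ of semisimple rank one containing $T$ has the form $P\cap L$, where $P\subset Q$ is parabolic in $G$ with the same Levi subgroup. So type (N) in $Z$ implies type (N) in $X$.
\end{proof}

\begin{thm}\label{main.thm}
Let $X$ be a rationally smooth projective spherical $G$-variety. Suppose that no spherical root of $X$ is twice a root of $G$, or that $X$ has rank at most one. Then, for every generic $\lambda$, all the cells of $X$ are rational cells. In particular, $X$ is $\Q$-filtrable.
\end{thm}

\begin{proof}
Let $x\in X^T$, and let $Z$ be as in Lemma \ref{slice.lem}. Under the first hypothesis, $X$ is N-free by Proposition \ref{nfree.prop}(b), and hence so is $Z$. Under the second, $Z$ has rank at most one. By Lemma \ref{contract.lem} and (S2) it has no spherical roots, so it is again N-free.

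The coordinate ring of a cell is positively graded, and is determined by the completed local ring at $x$ with its $T$-action. Hence $X_x^+\simeq\mathfrak m^+\times Z^+$, which is rationally smooth by Theorem \ref{cone.thm}.
\end{proof}

\section{Cells That Are Not Rational}

The basic example is $F_1/\iota$ with $r=1$, where $F_1=\{x_0^2-x_1x_{-1}=z^2\}$. Let $\lambda$ contract $x_1,x_0,z$ and expand $x_{-1}$. The attracting set in $F_1$ is the pair of planes $x_{-1}=0$, $x_0=\pm z$. The involution exchanges the planes and acts by $-1$ on their common line. So the attracting set in the rationally smooth quotient is a Whitney umbrella, which has two branches along a curve.

\begin{thm}\label{converse.thm}
Let $G/H$ be a spherical homogeneous space of rank at least two, one of whose spherical roots is twice a root. Then $G/H$ has a rationally smooth projective embedding in which, for some generic $\lambda$, some cell is not rationally smooth.
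\end{thm}

\begin{proof}
Let $\sigma$ be this spherical root. Its support has type $A_1$, $B_r$ or $G_2$, and lies in $S^p$ except for $\alpha_1$. The root $\alpha_1$ moves a single color $D$, and no other simple root moves $D$. The image $d$ of $D$ in $N=\Hom(\Lambda,\Z)$ is the restriction of $\frac12\alpha_1^\vee$ in type $A_1$, and of $\alpha_1^\vee$ otherwise (\cite{ti}, Section 30). In each case $\langle d,\sigma\rangle=2$, and $d$ is a positive multiple of $(\sigma,\cdot)$. So $\langle d,\sigma'\rangle\leq0$ for the other spherical roots $\sigma'$.

\smallskip
{\em The embedding.} As $\sigma$ is primitive and the rank is at least two, there is $u\in N$, interior to $\V$ and not proportional to $d$, with $\langle u,\sigma\rangle$ odd. In the plane spanned by $d$ and $u$, the primitive vectors that pair evenly with $\sigma$ have dense directions. Choose one of them, $v$, interior to $\V$ and not proportional to $d$. Write $\langle v,\sigma\rangle=-2a$, so that $a\geq1$.

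Let $w_1,w_2,\dots$ generate the wall $\V\cap\sigma^\perp$. Let $e$ take the value $-2$ on $\sigma$ and $0$ on the other spherical roots. Then $e$ and the $w_j$ generate $\V$, and $d+e$ lies in the wall. Give height $0$ to $d$ and $v$, general positive heights to the $w_j$, and a general, much larger height to $e$. The lower convex hull defines a simplicial fan on $\V+\Q_{\geq0}d$ with a strictly convex support function. In this fan $d$ and $v$ span a cone, while $d$ and $e$ do not.

Keep the cones whose relative interior meets $\V$, and color by $D$ those that contain $d$. This colored fan defines a complete embedding $X$ (\cite{kn1}). It is projective by Brion's criterion (\cite{ti}, Section 17), because the support function is strictly convex. Along the orbits of uncolored cones, $X$ has quotient singularities.

\smallskip
{\em The colored charts.} A maximal colored cone containing $d$ has generators $d,v,v_2,\dots,v_k$, with $v_2,\dots,v_k\in N$ in the wall. Let $\omega,\theta_1,\dots,\theta_k$ be the dual basis, let $\Lambda'\supset\Lambda$ be the lattice it generates, and put $\Gamma=\Hom(\Lambda'/\Lambda,\C^*)$. Then $\sigma=2\omega-2a\theta_1$.

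By the local structure theorem, the corresponding chart is $P_u\times Z$. Here $P=LP_u$ is the parabolic subgroup of $S^p\cup\{\alpha_1\}$. The variety $Z$ is an affine spherical $L$-variety whose only spherical root is $\sigma$, and whose weight monoid consists of the elements of $\Lambda$ in the cone spanned by $\omega$ and the $\theta_i$. An affine spherical variety is determined by its weight monoid and its spherical roots (\cite{lo}, Theorem 1.2). Therefore
$$Z\simeq\hat Z/\Gamma,\qquad \hat Z=\{q(x)=z_1^{2a}\}=F_a\times\C^{k-1}.$$
Here the coordinates $x$ span the orthogonal module of highest weight $\omega$, of dimension $3$, $2r+1$ or $7$, and $z_i$ has weight $\theta_i$. A finite cover of $L$ acts on $\hat Z$, and $\Gamma$ scales $x$ and $z_i$ through $\omega$ and $\theta_i$.

The singular locus of $\hat Z$ is $\{x=z_1=0\}$. It is fixed pointwise by $\gamma=\exp(2\pi iu)\in\Gamma$. Since $\gamma(\omega-a\theta_1)=-1$, the element $\gamma$ is the composite of $\iota$ with a scaling $(x,z_1)\mapsto(t^ax,tz_1)$. So it acts on local cohomology as $\iota$ does. By Lemma \ref{quad.lem}, $Z$ is rationally smooth, and hence so is $X$.

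\smallskip
{\em The cell.} In one such chart, take a one-parameter subgroup central in $L$ that contracts all the $z_i$. Add to it a large regular one-parameter subgroup of the simple factor of $\sigma$, and perturb the sum to a generic $\lambda$. Then $\lambda$ contracts the $z_i$, the zero weight coordinate $x_0$, and exactly one of each pair of opposite coordinates of $x$. Thus $\hat Z^+$ is the product of $\{x_0^2=z_1^{2a}\}$ and an affine space. It has two branches at a point where $x_0=z_1=0$, $x\neq0$ and $z_2\cdots z_k\neq0$. The stabilizer of this point in $\Gamma$ is trivial, because $v$ is primitive. Hence the cell $P_u^+\times Z^+$ is not unibranch.
\end{proof}

\begin{thm}\label{example.thm}
There is a rationally smooth projective spherical $SL_3$-variety of dimension five which is a GKM variety and is not $\Q$-filtrable.
\end{thm}

\begin{proof}
Let $GL_2$ act on $x\in S^2\C^2$, on $z\in\Lambda^2\C^2$, and trivially on $w\in\C$. Let $q$ be the discriminant. Let $X_0$ be the quotient of
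$$\{q(x)=z^2w^2\}\subset\P(2,2,2,1,1)$$
by $x\mapsto-x$. It is a normal projective threefold on which a Borel subgroup has a dense orbit. The charts $w\neq0$ and $z\neq0$ are copies of $F_1/\iota$, and $X_0$ has quotient singularities where $x\neq0$. So $X_0$ is rationally smooth.

On the coordinates $x$ in the chart $w\neq0$, the weights are $2\varepsilon_1,\varepsilon_1+\varepsilon_2,2\varepsilon_2$. In the chart $z\neq0$ they are the opposites. If $\lambda_1\lambda_2<0$ and $\lambda_1+\lambda_2\neq0$, the cell of $(\lambda_1,\lambda_2)$ at one of the two vertices is therefore a Whitney umbrella.

Put $X=SL_3\times_PX_0$, where the parabolic subgroup $P$ acts through its Levi quotient $GL_2$. This variety is projective, spherical and rationally smooth. It contains $T$-curves with weights proportional to each $\varepsilon_i$. So a generic $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ has nonzero entries with sum zero. Two of them have opposite signs and nonzero sum. Over the corresponding fixed point of $SL_3/P$, some cell is the product of a Whitney umbrella and an affine space. Thus $X$ is not $\Q$-filtrable.

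The $T$-fixed points of $X_0$ are the two vertices, $[e_1^2]$ and $[e_2^2]$. Each lies on three $T$-curves. Their weights are proportional to $\varepsilon_1,\varepsilon_2,\varepsilon_1+\varepsilon_2$ at the vertices, and to $\varepsilon_1,\varepsilon_2,\varepsilon_1-\varepsilon_2$ at the other two points. None of them is proportional to the weights $\varepsilon_1-\varepsilon_3$, $\varepsilon_2-\varepsilon_3$ of the base. So $X$ has finitely many $T$-curves. Being projective and rationally smooth, it is equivariantly formal (\cite{gkm}, \cite{we}), and hence a GKM variety.
\end{proof}

\section{Group Embeddings and Other Applications}

The spherical roots of a reductive group $G$, viewed as a $G\times G$-variety, have support of type $A_1\times A_1$. Horospherical varieties have no spherical roots. Theorem \ref{main.thm} applies to both classes, and also, for instance, to the embeddings of $GL_{2n}/Sp_{2n}$, $GL_{p+q}/(GL_p\times GL_q)$ and $(GL_{n+1}\times GL_n)/GL_n$. Together with Section 4 of \cite{g1}, it gives the following.

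\begin{cor}
Let $X$ be as in Theorem \ref{main.thm}, for example a rationally smooth projective group embedding. Every generic $\lambda$ yields a filtration $\emptyset=X_0\subset X_1\subset\dots\subset X_m=X$ by closed $T$-stable subvarieties whose successive differences are rational cells. Each $X_i$ has no cohomology in odd degrees. If $X$ has finitely many $T$-curves, then GKM theory applies to each $X_i$. \hfill$\square$
\end{cor}

\end{document}
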